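\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{example}[theorem]{\indent\sc Example}
\newtheorem{question}[theorem]{\indent\sc Question}

\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SP}{{\rm SP}}
\newcommand{\Prob}{{\rm Prob}}
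\DeclareMathOperator{\tr}{tr}

\begin{document}
\pagestyle{plain}

\title{Closed positive currents in a nef class of numerical dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a nef $(1,1)$-class of numerical dimension one on a compact K\"ahler manifold.
We show that, if $\alpha$ contains more than one closed positive current, then these currents are parametrized by the probability measures on a compact Riemann surface, a circle, or a closed interval.
This extends a trichotomy of Koike, who assumed two smooth semi-positive representatives.
We deduce that his holomorphic foliation exists as soon as $\alpha$ contains one smooth semi-positive form and any other closed positive current, or two closed positive currents with continuous potentials.
We also show that the line bundle of an effective nef divisor of numerical dimension one is unitary flat near the divisor if it has a metric with locally bounded plurisubharmonic weights.
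\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected compact K\"ahler manifold of dimension $n\geq 2$, and let $\alpha\in H^{1,1}(X,\R)$ be a nef class with ${\rm nd}(\alpha)=1$, that is, $\alpha\neq0$ and $\alpha^2=0$.
We write $\cP(\alpha)$ for the compact convex set of closed positive $(1,1)$-currents in $\alpha$, and $\SP(\alpha)$ for the possibly empty subset of smooth forms.
The class is called {\it rigid} if $\#\cP(\alpha)=1$.

Under the assumption $\#\SP(\alpha)>1$, Koike \cite[Theorems 1.1, 1.3 and 1.4]{K1} constructed a holomorphic foliation on a domain of $X$ along which all elements of $\SP(\alpha)$ vanish.
He divided the pairs $(X,\alpha)$ into three cases, and found real analytic compact Levi-flat hypersurfaces in each of them.
Our main result is a trichotomy which assumes neither smoothness nor semi-positivity, and which determines every element of $\cP(\alpha)$.
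We denote by $\Prob(B)$ the space of probability measures on a compact space $B$, and by $u_{[s,t]}:=\min\{\max\{u,s\},t\}$ the truncations of a function $u$.

\begin{theorem}\label{thm:main1}
Assume that $\alpha$ is not rigid.
Then there are a compact space $B$ and a continuous family $\{S_t\}_{t\in B}$ in $\cP(\alpha)$ such that
\[
\Prob(B)\ni\mu\longmapsto\int_BS_t\,d\mu(t)\in\cP(\alpha)
\]
is an affine homeomorphism, and exactly one of the following holds.
\begin{description}
\item[Case I] $B$ is a compact Riemann surface. There are a holomorphic surjection $\Phi\colon X\to B$ with connected fibers and a constant $c>0$ such that $S_t$ is $c$ times the current of integration along the divisor $\Phi^*t$.
\item[Case I\!I] $B=\R/\Z$. There are a pluriharmonic surjection $\Phi\colon X\to B$ with connected regular fibers and a constant $c>0$ such that $S_t$ is supported on $\Phi^{-1}(t)$ and equals $c\,dd^c\max\{\Phi,t\}$ near this fiber.
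\item[Case I\!I\!I] $B=[a,b]$ with $-\infty\leq a<b\leq+\infty$. There is an integrable function $h\colon X\to B$ such that
\[
S_s-S_t=dd^ch_{[s,t]}\qquad(a\leq s<t\leq b).
\]
For $a<s<t<b$, the function $h_{[s,t]}$ lies in $W^{1,2}(X)$ and satisfies $dh_{[s,t]}\wedge d^ch_{[s,t]}=\int_s^tS_r\,dr$.
\end{description}
\end{theorem}

Thus the extremal currents of a nef class of numerical dimension one always form a point, an interval, a circle, or a compact Riemann surface.
In Cases I and I\!I, all elements of $\cP(\alpha)$ are invariant under the possibly singular holomorphic foliation $\ker\del\Phi$ of $X$.
The next theorem says when one is in the situation of \cite{K1}.

\begin{theorem}\label{thm:main2}
Assume that $\alpha$ is not rigid. Then the following are equivalent.\\
$(i)$ $\SP(\alpha)\neq\emptyset$.\\
$(ii)$ Two distinct elements of $\cP(\alpha)$ have continuous local potentials.\\
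$(iii)$ Two distinct elements of $\cP(\alpha)$ differ by $dd^c$ of a continuous function.\\
$(iv)$ $\SP(\alpha)$ is infinite.\\
These conditions hold in Cases I and I\!I.
In Case I\!I\!I they hold if and only if, after a change of $h$ on a null set, there is a non-empty open interval $J\subset(a,b)$ such that $h^{-1}(J)$ is open and $h\colon h^{-1}(J)\to J$ is proper and pluriharmonic.
\end{theorem}

In particular, for a non-rigid class, all the conclusions of \cite[Theorems 1.1, 1.3 and 1.4]{K1} hold under any one of $(i)$, $(ii)$, $(iii)$.
Also, a semi-positive form which is unique in $\alpha$ among smooth semi-positive forms is unique among closed positive currents.
We have not been able to decide whether $(i)$--$(iv)$ always hold in Case I\!I\!I (Question \ref{q}).
Without them, we obtain $\del h$ only as a measurable form, and we do not claim that it is holomorphic on an open set.

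Rigidity of nef classes has mainly been studied on K3 surfaces and hyperk\"ahler manifolds; see \cite{FT}, \cite{SSV}.
For an irrational non-rigid isotropic nef class on a K3 surface, Fu and Ouyang \cite{FO} recently showed that the nearby Ricci-flat metrics collapse to intervals.
Theorem \ref{thm:main1} gives a counterpart for currents, in any dimension and with no condition on the canonical bundle.

\begin{corollary}\label{cor:irr}
Assume that $b_1(X)=0$ and $\R\alpha\cap H^2(X,\mathbb{Q})=\{0\}$.
Then either $\alpha$ is rigid or $\cP(\alpha)$ is affinely homeomorphic to $\Prob([0,1])$.
\end{corollary}

Now let $D$ be an effective nef divisor of numerical dimension one, with support $|D|$, line bundle $[D]$ and canonical section $s_D$.
Koike proved that $[D]$ has a smooth semi-positive metric if and only if it is unitary flat near $|D|$, first for smooth $D$ \cite[Corollary 1.5]{K1} and then in general \cite[Theorem 1.1]{K2}.
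This extended a theorem of Brunella \cite{B}.
Our method allows singular metrics.

\begin{theorem}\label{thm:main3}
For $D$ as above, the following are equivalent.\\
$(i)$ $[D]$ has a smooth metric with semi-positive curvature.\\
$(ii)$ $[D]$ has a metric with locally bounded plurisubharmonic weights.\\
$(iii)$ $[D]$ has a singular metric $g$ with plurisubharmonic weights such that the function $|s_D|_g$ on $X\setminus|D|$ satisfies $\limsup_{x\to|D|}|s_D|_g(x)<\sup|s_D|_g$.\\
$(iv)$ $[D]$ is unitary flat on a neighborhood of $|D|$.
\end{theorem}

We take two ideas from \cite{K1}.
One is to compose potentials with convex functions.
The other is to identify the class of the resulting forms by the Hodge index theorem, a step which is credited there to Tosatti in the general K\"ahler case.
The Monge--Amp\`ere foliation and the regular level sets used in \cite{K1} are not available for currents.
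We work instead with the algebra $\cA$ of bounded differences of potentials, and show that $f\,dg\wedge d^ck$ is closed for all $f,g,k\in\cA$.
Two functionally independent elements of $\cA$ then give a fibration, and a closed non-exact form $f\,dg$ gives a map to the circle.
If all the forms $f\,dg$ are exact, then $\cA$ behaves like an algebra of functions on a tree.
We construct the arcs of this tree by minimizing energy, and we exclude branch points by a variant of Tsirelson's theorem on triple points.

Section \ref{sec:2} contains the preliminaries.
In \S\ref{sec:3} we prove the closedness statement and separate the three cases, which are studied in \S\ref{sec:4} and \S\ref{sec:5}.
Theorems \ref{thm:main1} and \ref{thm:main2} are proved in \S\ref{sec:6}, and Theorem \ref{thm:main3} in \S\ref{sec:7}.
Examples are given in \S\ref{sec:8}.

\section{Preliminaries}\label{sec:2}

Fix a K\"ahler form $\omega$ with $\alpha\cdot\{\omega\}^{n-1}=1$.
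For a real $1$-form $\xi$, put $\xi^c:=\frac{\sqrt{-1}}{2\pi}(\xi^{0,1}-\xi^{1,0})$, and put $d^cf:=(df)^c$.
Then $\xi\wedge\xi^c\geq0$ and $dd^c=\frac{\sqrt{-1}}{\pi}\del\delbar$.
We write
\[
\tr R:=R\wedge\omega^{n-1},\qquad\langle\xi,\eta\rangle:=\int_X\tr(\xi\wedge\eta^c),\qquad\|\xi\|^2:=\langle\xi,\xi\rangle .
\]
Up to a constant factor, $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product.
Functions are real-valued, and relations between them are meant almost everywhere.
We use the basic facts on Sobolev functions and on differentiation of measures in \cite{EG}.
In particular, two Sobolev functions which agree on a measurable set have the same differential almost everywhere on that set.

\subsection{On the cone $\cC$}

Let $\cC:=\R_{\geq0}\cdot\cP(\alpha)$.
By the Hodge index theorem, the form $q(\beta,\gamma):=\beta\cdot\gamma\cdot\{\omega\}^{n-2}$ on $H^{1,1}(X,\R)$ has signature $(1,h^{1,1}-1)$.
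Since $\alpha\neq0$ is isotropic,
\begin{equation}\label{eq:hodge}
q(\alpha,\beta)=0\ \text{ and }\ q(\beta,\beta)\geq0\quad\Longrightarrow\quad\beta\in\R\alpha .
\end{equation}

\begin{lemma}\label{lem:hodge}
Let $R$ be a closed positive $(1,1)$-current with $R\leq T$ for some $T\in\cC$.
Then $q(\alpha,\{R\})=0$. If $R$ has $L^1$ coefficients, then $R\in\cC$.
\end{lemma}

\begin{proof}
As $\alpha$ is nef, $0\leq q(\alpha,\{R\})\leq q(\alpha,\{T\})=0$.
If $R$ has $L^1$ coefficients, its generic Lelong number along every hypersurface is zero \cite{S}.
Demailly's regularization \cite{D1} then gives closed positive currents in $\{R\}+\ve\{\omega\}$, for all $\ve>0$, which are smooth outside analytic sets of codimension at least two.
Their squares are well-defined closed positive currents \cite[Chapter III, \S4]{D2}.
Hence $q(\{R\},\{R\})\geq0$, and (\ref{eq:hodge}) applies.
\end{proof}

\subsection{On the algebra $\cA$}

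Define the vector space
\[
\cA:=\{f\in L^\infty(X)\mid dd^cf\in\cC-\cC\}.
\]
It is a version, adapted to $\alpha$, of the function spaces of Dinh and Sibony \cite{DS}.
Note that $dd^cu\in\cC-\cC$ if and only if $dd^cu\geq-T$ for some $T\in\cC$.
In this case $u=\vp-\psi$, where $\vp$ and $\psi$ are $\theta$-plurisubharmonic for a smooth form $\theta$ in some class $c\alpha$, $c\geq0$.
Since $\max\{u,s\}=\max\{\vp,\psi+s\}-\psi$, all bounded truncations $u_{[s,t]}$ of such a function belong to $\cA$.
In particular $\cA\neq\R$ if $\alpha$ is not rigid.

\begin{lemma}\label{lem:approx}
Let $f\in\cA$.\\
$(i)$ There are uniformly bounded smooth functions $f_j$ converging to $f$ in $L^1$, and smooth closed $(1,1)$-forms $\Theta_j$ whose classes converge to a multiple of $\alpha$, such that $\pm dd^cf_j\leq\Theta_j$ and $df_j\wedge d^cf_j\leq\Theta_j$.\\
$(ii)$ $f\in W^{1,2}(X)$, $df_j\to df$ weakly in $L^2$, and $df\wedge d^cf\leq T$ for some $T\in\cC$.\\
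$(iii)$ $F(f)\in\cA$ for every $F\in C^\infty(\R)$. In particular $\cA$ is an algebra.
\end{lemma}

\begin{proof}
$(i)$ Write $f=\vp-\psi$ as above.
As $\alpha$ is nef, there are smooth $(\theta+\omega/j)$-plurisubharmonic functions $\gamma_j$.
For large constants $C_j$, the bounded functions $\max\{\vp,\gamma_j-C_j\}$ converge to $\vp$ in $L^1$.
Regularizing them by \cite{D1}, we get smooth $(\theta+2\omega/j)$-plurisubharmonic functions $\vp_j\to\vp$.
Construct $\psi_j\to\psi$ in the same way, and put
\[
u_j:=\vp_j-\psi_j,\qquad\Theta_j^0:=2\theta+4\omega/j+dd^c(\vp_j+\psi_j)\geq\pm dd^cu_j .
\]
Take $\tau\in C^\infty(\R)$ such that $\tau'$ has compact support and $\tau(f)=f$.
Take $\chi\in C^\infty(\R)$ with bounded derivative and $\chi''\geq|\tau''|+(\tau')^2$.
By the chain rule,
\[
f_j:=\tau(u_j),\qquad\Theta_j:=dd^c\chi(u_j)+(\sup|\chi'|+\sup|\tau'|)\,\Theta_j^0
\]
have the required properties.

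$(ii)$ The masses of $\Theta_j$ are bounded, so $\|df_j\|$ is bounded.
Any weak limit $T$ of $\Theta_j$ lies in $\cC$, and it dominates $df\wedge d^cf$ by weak lower semicontinuity.

$(iii)$ Pass to the limit in $dd^cF(f_j)\geq-C\Theta_j$.
\end{proof}

Let $\cD$ be the closure of $\cA$ in $W^{1,2}(X)$. As $\cD$ is weakly closed, it has the following property.
\begin{description}
\item[Property $(*)$] If a sequence in $\cD$ is bounded in $W^{1,2}$ and converges almost everywhere, then its limit lies in $\cD$.
\end{description}
Together with Lemma \ref{lem:approx} $(iii)$, this shows that $F(g)\in\cD$ for $g\in\cD$ and Lipschitz $F$.
It follows that the bounded elements of $\cD$ form an algebra, which we denote by $\cD_b$.

\begin{lemma}\label{lem:energy}
Let $u\in L^1(X)$ satisfy $dd^cu\geq-R$, where $R$ is a real $(1,1)$-form with $L^1$ coefficients.
For real $s<t$, the function $v:=u_{[s,t]}-s$ satisfies $\|dv\|^2\leq\int_Xv\tr R$.
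\end{lemma}

\begin{proof}
Write $\tr R=r\,\omega^n$, and let $u_\ve,r_\ve$ be the images of $u,r$ under the heat semigroup of $\omega$.
Then $-\tr dd^cu_\ve\leq r_\ve\,\omega^n$.
So $v_\ve:=(u_\ve)_{[s,t]}-s\geq0$ satisfies $\|dv_\ve\|^2=\langle dv_\ve,du_\ve\rangle\leq\int_Xv_\ve r_\ve\,\omega^n$. Let $\ve\to0$.
\end{proof}

\subsection{On triple points}

The next lemma is a variant of Tsirelson's theorem \cite{Ts}.
The idea of proving such a statement by blowing up is due to Tolsa and Volberg \cite{TV}.

\begin{lemma}\label{lem:triple}
Let $\sigma$ be a positive Radon measure on an open set $\Omega\subset\R^m$, $m\geq3$.
For $\sigma$-almost every $x$, there are no non-negative $v_1,v_2,v_3\in L^1_{\rm loc}(\Omega)$ such that $v_iv_k=0$ for $i\neq k$ and $\Delta v_i=\sigma-\tau_i$, where the $\tau_i$ are positive measures with $\tau_i(B(x,r))=o(\sigma(B(x,r)))$ as $r\to0$.
\end{lemma}

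\begin{proof}
For $\sigma$-almost every $x$ we have $\liminf_{r\to0}r^{-m}\sigma(B(x,r))>0$.
For such $x$ there are radii $r_j\to0$ with $\sigma(B(x,2r_j))\leq2^{m+1}\sigma(B(x,r_j))$.
Suppose that $v_1,v_2,v_3$ exist, and put
\[
v_{i,j}(y):=\frac{r_j^{m-2}\,v_i(x+r_jy)}{\sigma(B(x,r_j))}\qquad(|y|<2).
\]
We pass to subsequences freely.
The measures $\Delta v_{i,j}$ have bounded mass and converge weakly to a measure $\sigma_\infty\neq0$ which does not depend on $i$.
Their Newtonian potentials $p_{i,j}$ converge in $L^1$ and almost everywhere.
The harmonic functions $v_{i,j}-p_{i,j}\geq-p_{i,j}$ are locally uniformly bounded below, by the mean value property.
By Harnack's principle, for each $i$, either $v_{i,j}\to+\infty$ almost everywhere, or $v_{i,j}$ converges in $L^1_{\rm loc}$ and almost everywhere to a function $V_i\geq0$ with $\Delta V_i=\sigma_\infty$.

If the first alternative held for some $i$, then $V_k=0$ for $k\neq i$, contrary to $\sigma_\infty\neq0$.
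So $V_1,V_2,V_3$ exist, are non-zero, and have pairwise products zero.
The harmonic function $V_1-V_2$ vanishes on the set $\{V_3>0\}$ of positive measure, hence identically.
Then $V_1^2=V_1V_2=0$, a contradiction.
\end{proof}

\section{Closed currents generated by the elements of $\cA$}\label{sec:3}

\begin{lemma}\label{lem:closed}
For $f,g,k\in\cA$, we have $\del g\wedge\del k=0$, and the $L^1$ form $f\,dg\wedge d^ck$ is closed.
\end{lemma}

\begin{proof}
Take $k_j$ and $\Theta_j$ for $k$ as in Lemma \ref{lem:approx}, and take $T\in\cC$ with $df\wedge d^cf+dg\wedge d^cg\leq T$.
Since $\alpha^2=0$,
\[
\ve_j:=\int_XT\wedge\Theta_j\wedge\omega^{n-2}\longrightarrow0 .
\]
The squared $L^2$ norms of $\del f\wedge\del k_j$ and $\del g\wedge\del k_j$ are $O(\ve_j)$.
As $dk_j\to dk$ weakly in $L^2$, we get $\del g\wedge\del k=0$.
For the same reason $\del f\wedge\del g=0$.

It remains to show that both terms on the right of
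\[
d(f\,dg\wedge d^ck_j)=df\wedge dg\wedge d^ck_j-f\,dg\wedge dd^ck_j
\]
tend to zero in $L^1$.
Expand the first term using $df\wedge dg=\del f\wedge\delbar g+\delbar f\wedge\del g$.
Each summand is the product of a fixed $L^2$ form with $\del f\wedge\del k_j$, $\del g\wedge\del k_j$, or a conjugate of these. So this term tends to zero.

For the second term we use the pointwise inequality
\begin{equation}\label{eq:pointwise}
|\zeta\wedge P|^2\leq C\,|\Theta|\,|\zeta\wedge\overline{\zeta}\wedge\Theta|,
\end{equation}
valid for a $(1,0)$-form $\zeta$ and real $(1,1)$-forms with $\pm P\leq\Theta$.
To see it, take unitary coordinates in which $\zeta$ is a multiple of $dz^1$, and use $|P_{p\bar r}|^2\leq\Theta_{p\bar p}\Theta_{r\bar r}$ for $p\geq2$.
By (\ref{eq:pointwise}) and the Cauchy--Schwarz inequality, the $L^1$ norm of $dg\wedge dd^ck_j$ is $O(\ve_j^{1/2})$.
\end{proof}

Let $\cH$ be the $L^2$ closure of the real span of $\{f\,dg\mid f,g\in\cA\}$.
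Let $\cB$ be the $\sigma$-algebra generated by $\cA$ and the null sets.
The elements of $\cD$ are $\cB$-measurable, and $d\cD$ is a closed subspace of $\cH$ by the Poincar\'e inequality.
By the monotone class theorem, $\cH$ is stable under multiplication by $L^\infty(\cB)$.

\begin{proposition}\label{prop:key}
For every $\xi\in\cH$, the form $\xi\wedge\xi^c$ is a closed positive current in the class $\|\xi\|^2\alpha$.
\end{proposition}

\begin{proof}
Let first $\xi=\sum_if_i\,dg_i$ be a finite sum.
Then $\xi\wedge\xi^c$ is closed by Lemma \ref{lem:closed}, and it is dominated by an element of $\cC$ by Lemma \ref{lem:approx} $(ii)$.
So it lies in $\cC$ by Lemma \ref{lem:hodge}, and its class is determined by its mass.
The general case follows by taking limits.
\end{proof}

\begin{theorem}\label{thm:sec3}
One of the following holds.\\
$(a)$ $df\wedge dg\neq0$ for some $f,g\in\cA$.\\
$(b)$ $\cH=\R\eta\oplus d\cD$ for a harmonic $1$-form $\eta\neq0$, and $\xi\wedge\eta=0$ for all $\xi\in\cH$.\\
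$(c)$ $\cH=d\cD$.
\end{theorem}

\begin{proof}
Assume that $(a)$ fails. For $f,g\in\cA$ the form $f\,dg$ is then closed, so $f\,dg=\eta+dG$ with $\eta$ harmonic and $G\in W^{1,2}(X)$.
Since $X$ is K\"ahler, $d\eta^c=0$. With $g_j,\Theta_j$ as in Lemma \ref{lem:approx}, we get
\[
dd^cG=d(f\,d^cg)=\lim_{j\to\infty}(df\wedge d^cg_j+f\,dd^cg_j).
\]
The $(1,1)$-part of the form in parentheses is at least $-df\wedge d^cf-C\Theta_j$.
Hence $dd^cG\in\cC-\cC$, the truncations of $G$ lie in $\cA$, and $G\in\cD$.
Therefore $\cH=\cH_0\oplus d\cD$, where $\cH_0$ is the space of harmonic forms in $\cH$.

Any $\xi,\eta\in\cH$ satisfy $\xi\wedge\eta=0$ and $\xi^{1,0}\wedge\eta^{1,0}=0$.
If both are harmonic and $\eta\neq0$, then $\xi^{1,0}/\eta^{1,0}$ is a real-valued holomorphic function on the connected open set $\{\eta\neq0\}$, and so it is constant.
Thus $\dim\cH_0\leq1$.
\end{proof}

\section{The cases $(a)$ and $(b)$ of Theorem \ref{thm:sec3}}\label{sec:4}

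\subsection{The case $(a)$}

\begin{proposition}\label{prop:a}
In the case $(a)$, the description in Case I of Theorem \ref{thm:main1} holds.
\end{proposition}

\begin{proof}
Take Borel representatives $f,g\in\cA$ with $df\wedge dg\neq0$.
Put $p:=(f,g)\colon X\to\R^2$, $R:=df\wedge d^cf$ and $m:=p_*\tr R$.
Disintegrating $\tr R$ along $p$, write $R=\int R_y\,dm(y)$, where $R_y$ is a positive current of mass one carried by $p^{-1}(y)$.
For each bounded Borel function $\rho\geq0$ on $\R^2$, the current $\rho(p)R=\int\rho(y)R_y\,dm(y)$ is closed and has class $(\int\rho\,dm)\alpha$, by Proposition \ref{prop:key}.
Testing against countably many forms, we see that $R_y\in\cP(\alpha)$ for $m$-almost every $y$.

By the Lusin property of Sobolev maps, there is a compact set $E$ of positive measure on which $p$ and $dp$ agree with a $C^1$ submersion $\widetilde p$, defined near $E$, and its differential.
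By Fubini's theorem, the following holds for all $y$ in a set of positive Lebesgue measure:
$R_y\in\cP(\alpha)$, the set $E_y:=E\cap p^{-1}(y)$ has positive $(2n-2)$-dimensional measure in the $C^1$ submanifold $\widetilde p^{\,-1}(y)$, and $\tr R_y$ has a positive density on $E_y$ with respect to this measure.
By Lebesgue's density theorem, $R_y$ has a positive Lelong number at almost every point of $E_y$.
By Siu's theorem \cite{S}, there is an irreducible hypersurface $D_y$ which meets $E_y$ in a set of positive $(2n-2)$-dimensional measure, and $R_y$ dominates a positive multiple of its current of integration.
Lemma \ref{lem:hodge} gives $q(\alpha,\{D_y\})=0$.

The sets $E_y$ are disjoint, so a given hypersurface occurs for at most countably many $y$.
Hence there are uncountably many distinct $D_y$ with the same class $\beta$.
For two of them, $q(\beta,\beta)$ is the volume of their intersection cycle.
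So (\ref{eq:hodge}) shows that $\beta\in\R_{>0}\alpha$, and then that these hypersurfaces are pairwise disjoint.

We use the following theorem of Pereira \cite[Theorems 1 and 2]{P}, which extends work of Totaro \cite{To}:
for a compact complex manifold there is an integer $N$ such that any $N$ pairwise disjoint irreducible hypersurfaces are contracted by a holomorphic map onto a compact Riemann surface.
Let $\Phi\colon X\to B$ be such a map for our hypersurfaces.
By Stein factorization we may assume that its fibers are connected.
The class $F$ of a fiber satisfies $q(F,\beta)=q(F,F)=0$.
By (\ref{eq:hodge}), $\alpha=\{\Phi^*\omega_B\}$ for a K\"ahler form $\omega_B$ on $B$.

A $\Phi^*\omega_B$-plurisubharmonic function is constant on the fibers by the maximum principle, so it has the form $\psi\circ\Phi$.
The function $\psi$ is bounded above and $\omega_B$-subharmonic off the finite set of critical values, and therefore extends across this set.
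Thus $\cP(\alpha)$ consists exactly of the pull-backs of the positive measures of mass $c:=\int_B\omega_B$.
The pull-back is continuous and injective, which proves the proposition.
\end{proof}

\subsection{The case $(b)$}

Here every $\xi\in\cH$ is closed, and its de Rham class is
\begin{equation}\label{eq:class}
\{\xi\}=\langle\xi,\eta\rangle\,\|\eta\|^{-2}\,\{\eta\}.
\end{equation}
Let $Z$ be the zero set of the holomorphic form $\eta^{1,0}$.

\begin{lemma}\label{lem:periods}
The group of periods of $\eta$ is infinite cyclic.
\end{lemma}

\begin{proof}
As $\cA\neq\R$, there is $E\in\cB$ such that $E$ and $X\setminus E$ have positive measure.
By (\ref{eq:class}), $(1_E-\kappa)\eta=dg$ for some $0<\kappa<1$ and $g\in\cD$.
Note that $g$ is Lipschitz.
For a bounded Borel function $\rho$ on $\R$, consider
\[
\xi_\rho:=\rho(g)1_E\,dg=(1-\kappa)\rho(g)1_E\,\eta\in\cH .
\]
By (\ref{eq:class}), $\{\xi_\rho\}=(\int\rho\,dm)\{\eta\}$ for a positive measure $m\neq0$ on $\R$ which does not depend on $\rho$.

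Choose finitely many loops $\gamma$ in $X\setminus Z$ which generate $H_1(X,\Z)$ and consist of smooth arcs transverse to $\ker\eta$.
Locally on $X\setminus Z$ we have $\eta=dx$ for a real coordinate $x$, and $g$ and $1_E$ depend only on $x$.
So the period of $\xi_\rho$ along $\gamma$ is the line integral $\int_\gamma\rho(g)1_E\,dg$.
By the area formula for the Lipschitz function $g|_\gamma$, it equals $\int\rho(y)N_\gamma(y)\,dy$, where $N_\gamma$ is integer-valued and does not depend on $\rho$.
Thus $N_\gamma(y)\,dy=(\int_\gamma\eta)\,m$.
Some period of $\eta$ is non-zero, so $m$ has a density $m(y)$.
For almost every $y$ with $m(y)>0$, all the periods of $\eta$ lie in $m(y)^{-1}\Z$.
\end{proof}

\begin{proposition}\label{prop:b}
In the case $(b)$, the description in Case I\!I of Theorem \ref{thm:main1} holds.
\end{proposition}

\begin{proof}
Rescale $\eta$ so that its group of periods is $\Z$.
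Then $\eta=d\Phi$ for a pluriharmonic surjection $\Phi\colon X\to\R/\Z$.
It has finitely many critical values, since it is constant on each irreducible component of $Z$.
By Proposition \ref{prop:key}, $\theta:=c\,\eta\wedge\eta^c$ lies in $\SP(\alpha)$, where $c:=\|\eta\|^{-2}$.

Let $J$ be an open arc of regular values, and let $N_1,\dots,N_k$ be the components of $\Phi^{-1}(J)$.
Take a smooth function $\rho\geq0$ with compact support in $J$ and integral one.
The smooth function $f_i:=1_{N_i}\rho(\Phi)$ satisfies $dd^cf_i\geq-C\theta$, so $f_i\in\cA$ and $f_i\eta\in\cH$.
The form $f_i\eta$ is the differential of a smooth map $X\to\R/\Z$.
By (\ref{eq:class}), its class is therefore a positive integer multiple of $\{\eta\}$.
These classes add up to $\{\rho(\Phi)\eta\}=\{\eta\}$, so $k=1$.
Hence the regular fibers of $\Phi$ are connected.
Since $df\wedge\eta=0$, every $f\in\cA$ is a function of $\Phi$.

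Let $T=\theta+dd^cu\in\cP(\alpha)$. Applying this to the truncations of $u$, we get $u=G(\Phi)$.
Every fiber of $\Phi$ contains a point outside $Z$, because a fiber locally separates $X$ and $Z$ does not.
Near such a point, $\Phi$ is the real part of a holomorphic coordinate, and $T=(c+G''(\Phi))\,\eta\wedge\eta^c$.
So $G''=c(\mu-dt)$ for a unique $\mu\in\Prob(\R/\Z)$.
Let $G_t''=c(\delta_t-dt)$ and $S_t:=\theta+dd^cG_t(\Phi)$.
Then $S_t$ has the local form stated in Case I\!I, so it is positive, and $T=\int S_t\,d\mu(t)$.
The map $\mu\mapsto\int S_t\,d\mu$ is thus a continuous bijection onto $\cP(\alpha)$.
\end{proof}

\section{The case $(c)$ of Theorem \ref{thm:sec3}}\label{sec:5}

Throughout this section we assume that $\alpha$ is not rigid and that $\cH=d\cD$.

\subsection{Coordinates and their currents}

The following notion replaces the adaptive functions of \cite{K1}.

\begin{definition}
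A measurable function $h\colon X\to[a,b]$, where $-\infty\leq a<b\leq+\infty$, is a {\it coordinate with range $[a,b]$} if it satisfies the following two conditions.\\
(C1) For $a<s<t<b$, we have $h_{[s,t]}\in\cD$ and $\|dh_{[s,t]}\|^2=t-s$.\\
We then let $dh$ be the form equal to $dh_{[s,t]}$ on each $\{s<h<t\}$ and to zero on $\{h=a\}\cup\{h=b\}$, and we put $\nu_h:=\tr(dh\wedge d^ch)$.\\
(C2) For each $g\in\cD_b$ there is $\overline g\in W^{1,2}_{\rm loc}((a,b))$ such that $g=\overline g(h)$ holds $\nu_h$-almost everywhere.
\end{definition}

We write $\overline g^{\,h}$ when the coordinate has to be specified.
By (C1), $h_*\nu_h$ is the Lebesgue measure of $(a,b)$.
By approximation, for $G\in W^{1,2}((s,t))$ the function $G(h_{[s,t]})$ lies in $\cD$ and has differential $G'(h)\,dh_{[s,t]}$.
Consequently, for $g\in\cD_b$,
\begin{equation}\label{eq:chain}
dg=\overline g'(h)\,dh\quad\nu_h\text{-almost everywhere},\qquad\int_a^b(\overline g')^2\,dt\leq\|dg\|^2 .
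\end{equation}
In particular $\overline g$ extends continuously to the finite endpoints of $[a,b]$.
By Property $(*)$, $h_{[s,t]}\in\cD$ for all real $s<t$.

By a {\it density} we mean a bounded probability density $\rho$ with compact support in $(a,b)$.
By Proposition \ref{prop:key},
\[
R_\rho:=\rho(h)\,dh\wedge d^ch\in\cP(\alpha).
\]
Fix a density $\rho_0$ and a point $t_0\in(a,b)$. For $\mu\in\Prob([a,b])$, define a $1$-Lipschitz function $G_\mu$ by
\[
G_\mu(t_0)=0,\qquad G_\mu'(x)=\mu([a,x])-\int_a^x\rho_0\,dt .
\]

\begin{lemma}\label{lem:currents}
A coordinate $h$ is integrable.
The currents $S_t:=R_{\rho_0}+dd^cG_{\delta_t}(h)$, $t\in[a,b]$, form a continuous family in $\cP(\alpha)$.
For $s<t$, for $\mu\in\Prob([a,b])$ and for every density $\rho$,
\begin{gather*}
S_s-S_t=dd^ch_{[s,t]},\\
\int S_t\,d\mu(t)=R_{\rho_0}+dd^cG_\mu(h),\qquad\int\rho(t)S_t\,dt=R_\rho .
\end{gather*}
\end{lemma}

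\begin{proof}
Let $\rho$ be a density and $G:=G_{\rho\,dt}$. Then $G'$ has compact support in $(a,b)$.
Write $R_\rho-R_{\rho_0}=dd^cu$. For $g\in\cD_b$, (\ref{eq:chain}) gives
\[
\langle dG(h),dg\rangle=\int G'\,\overline g'\,dt=-\int(\rho-\rho_0)\,\overline g\,dt=-\int_Xg\tr dd^cu .
\]
Take $g=u_{[-k,k]}+k$. Lemma \ref{lem:energy} yields $\|dg\|^2\leq\langle dG(h),dg\rangle$, so $\|du_{[-k,k]}\|$ is bounded and $u\in\cD$.
The displayed identity now says that $d(u-G(h))\in d\cD$ is orthogonal to $d\cD_b$, and so it vanishes.
Hence $R_\rho=R_{\rho_0}+dd^cG(h)$.

Letting $\rho\,dt\to\delta_t$, we find that $S_t\in\cP(\alpha)$ for $a<t<b$.
The formula $S_s-S_t=dd^ch_{[s,t]}$ for $a<s<t<b$ is immediate from the definition.
It shows that the Laplacians of $h_{[s,t]}$ have bounded mass.
So these functions are bounded in $L^1$ up to additive constants.
As $s\to a$ and $t\to b$, they stay bounded on a fixed set of positive measure, and hence the constants are bounded too.
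By Fatou's lemma $h\in L^1(X)$.
Since $|G_\mu(h)|\leq|h-t_0|$, the remaining assertions follow from dominated convergence and Fubini's theorem.
\end{proof}

\subsection{Construction of coordinates}

We call a set $U\subset X$ of positive measure {\it $\cD$-connected} if every $g\in\cD$ with $dg=0$ on $U$ is constant on $U$.

\begin{lemma}\label{lem:connected}
If $v\in\cD_b$ is non-negative and not zero, then $\{v>0\}$ contains a $\cD$-connected set.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the family of measurable sets $E\subset\{v>0\}$ with $1_Ev\in\cD$.
For $E\in\mathcal S$ we have $d(1_Ev)=1_E\,dv$.
As $\cD$ is stable under minima and has Property $(*)$, $\mathcal S$ is a $\sigma$-algebra on $\{v>0\}$.
Suppose that the measure $v^2\omega^n$ has no atom on $\mathcal S$.
Then there are $\mathcal S$-measurable functions $r_1,r_2,\dots$ with values $\pm1$ such that the $r_kv$ are pairwise orthogonal in $L^2$.
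They all have the same $L^2$ and $W^{1,2}$ norms as $v$, which contradicts Rellich's theorem.

So $\mathcal S$ has an atom $U$. Let $g\in\cD$ satisfy $dg=0$ on $U$.
For a Lipschitz function $\psi\colon\R\to[0,1]$, the function $\psi(g)1_Uv\in\cD$ has differential $\psi(g)1_U\,dv$.
By Property $(*)$, $U\cap\{g>s\}\in\mathcal S$ for every $s$. Hence $g$ is constant on $U$.
\end{proof}

\begin{lemma}\label{lem:construct}
Let $U_0,U_1$ be $\cD$-connected sets, and assume that some element of $\cD$ equals $0$ on $U_0$ and $1$ on $U_1$.
Then there is a coordinate $h$ with a bounded range $[0,b]$ such that $h=0$ on $U_0$, and such that $\overline g(0)=0$ for every $g\in\cD_b$ which vanishes on $U_0$.
\end{lemma}

\begin{proof}
Let $h_0$ minimize $\|dh_0\|$ among the elements of $\cD$ equal to $0$ on $U_0$ and $1$ on $U_1$.
It exists by the Poincar\'e inequality, and $0\leq h_0\leq1$ by truncation.
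Put $b:=\|dh_0\|^{-2}$ and $h:=bh_0$.
If $K\in\cD$ takes constant values $K(U_0),K(U_1)$ on $U_0,U_1$, the Euler--Lagrange equation gives
\begin{equation}\label{eq:EL}
\langle dh,dK\rangle=K(U_1)-K(U_0).
\end{equation}
Taking $K=h_{[s,t]}$, we get (C1).

If $K\in\cD$ and $dK=\lambda\,dh$ for a function $\lambda$, then $dK=0$ on $U_0\cup U_1$, so $K$ is constant on each of these sets.
We claim that
\begin{equation}\label{eq:monotone}
\lambda\geq0\quad\Longrightarrow\quad K(U_0)\leq K\leq K(U_1)\ \text{ on }X.
\end{equation}
Indeed, (\ref{eq:EL}) for $L:=\min\{K-K(U_0),0\}$ gives $\int_{\{L<0\}}\lambda\,d\nu_h=L(U_1)\leq0$.
Thus $dL=0$ and $L=0$. The upper bound follows in the same way from $\max\{K-K(U_1),0\}$.

Now let $g\in\cD_b$, and let $\overline g$ be a bounded Borel function such that $\overline g(h)$ is the conditional expectation of $g$ given $h$, for the measure $\nu_h$.
Put $\lambda:=g-\overline g(h)\in L^\infty(\cB)$ and $M:=\|\lambda\|_\infty$.
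As $\cH=d\cD$, for $0<t\leq b$ there is $K_t\in\cD$ with $dK_t=\lambda\,dh_{[0,t]}$ and $K_t(U_0)=0$.
By (\ref{eq:EL}), $K_t(U_1)=\int_{\{h<t\}}\lambda\,d\nu_h=0$.
Applying (\ref{eq:monotone}) to $Mh_{[0,t]}\pm K_t$ and to $Mh_{[t,b]}\pm(K_b-K_t)$, we obtain
\[
|K_t|\leq M\max\{t-h,0\},\qquad|K_b-K_t|\leq M\max\{h-t,0\}.
\]
So $|K_b|\leq M|h-t|$ for all rational $t\in(0,b)$, and $K_b=0$.
Therefore $\lambda\,dh=0$, which means that $g=\overline g(h)$ holds $\nu_h$-almost everywhere.

For $\psi\in C_c^\infty((0,b))$, (\ref{eq:EL}) with $K=g\,\psi(h)$ gives
\[
\Big|\int\overline g\,\psi'\,dt\Big|=|\langle\psi(h)\,dh,dg\rangle|\leq\|\psi\|_{L^2}\|dg\| .
\]
Hence $\overline g\in W^{1,2}((0,b))$, and (C2) holds.
Finally, let $g=0$ on $U_0$. Then $K:=g\,(1-h/b)$ vanishes on $U_0\cup U_1$.
By (\ref{eq:EL}) and (\ref{eq:chain}), $0=\int_0^b\overline K'\,dt=-\overline g(0)$.
\end{proof}

\subsection{A maximal coordinate}

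\begin{lemma}\label{lem:branch}
Let $h$ be a coordinate with range $[a,b]$, and assume that $g\neq\overline g(h)$ on a set of positive measure for some $g\in\cD_b$.
Then there are a real number $t\in[a,b]$ and a coordinate $v$ with a bounded range $[0,\ell]$ such that $v=0$ on $\{h\neq t\}$ and
\[
\overline f^{\,v}(0)=\overline f^{\,h}(t)\qquad\text{for all }f\in\cD_b .
\]
\end{lemma}

\begin{proof}
For $f\in\cD_b$ put $f^\sharp:=f-\overline f^{\,h}(h)$.
By (\ref{eq:chain}) and Property $(*)$ we have $f^\sharp\in\cD_b$, and (C2) says that $f^\sharp\,dh=0$.
So, for a compactly supported Lipschitz function $\psi$, the function $\psi(h)f^\sharp\in\cD_b$ has differential $\psi(h)\,df^\sharp$.
Letting $\psi$ decrease to the indicator function of a point $t$, we get
\begin{equation}\label{eq:fiber}
1_{\{h=t\}}f^\sharp\in\cD_b,\qquad d(1_{\{h=t\}}f^\sharp)=1_{\{h=t\}}\,df^\sharp .
\end{equation}

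By Lemma \ref{lem:connected}, $\{g^\sharp\neq0\}$ contains a $\cD$-connected set.
On this set $dh=0$, so all truncations of $h$ are constant there, and $h$ equals a real constant $t$.
Thus $w:=1_{\{h=t\}}|g^\sharp|\in\cD_b$ is not zero.
For small $\delta>0$, Lemma \ref{lem:connected} gives a $\cD$-connected set $U_1\subset\{w>\delta\}$.

The set $U_0:=\{h\neq t\}$ is also $\cD$-connected.
Indeed, let $f\in\cD$ satisfy $df=0$ on $U_0$. By truncation we may assume that $f$ is bounded.
As $U_0$ carries $\nu_h$, the function $\overline f^{\,h}$ is constant by (\ref{eq:chain}).
By (\ref{eq:fiber}), $1_{U_0}f^\sharp$ then has zero differential.
It vanishes on $U_1$, so it is zero, and $f$ is constant on $U_0$.

The function $\min\{w/\delta,1\}$ shows that Lemma \ref{lem:construct} applies to $U_0$ and $U_1$. Let $v$ be the resulting coordinate.
The measure $\nu_v$ is carried by $\{h=t\}$, and on this set $f=\overline f^{\,h}(t)+1_{\{h=t\}}f^\sharp$ for every $f\in\cD_b$.
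The last summand vanishes on $U_0$, so $\overline f^{\,v}(0)=\overline f^{\,h}(t)$ by Lemma \ref{lem:construct}.
\end{proof}

In the situation of Lemma \ref{lem:branch}, the forms $dh$ and $dv$ are carried by disjoint sets, and $\overline f^{\,h}$ and $\overline f^{\,v}$ can be joined continuously.
Therefore $\min\{h,t\}+v$ is a coordinate with range $[a,t+\ell]$ if $t>a$.
Likewise $\max\{h,t\}-v$ is a coordinate with range $[t-\ell,b]$ if $t<b$.

\begin{lemma}\label{lem:nobranch}
In Lemma \ref{lem:branch}, $t$ is an endpoint of $[a,b]$.
\end{lemma}

\begin{proof}
Suppose that $a<t<b$. Put $h':=\min\{h,t\}+v$, and let $R'_\rho$ and $S'_r$ be the currents of this coordinate.
We have $R'_\rho=R_\rho$ if $\rho$ is supported in $(a,t)$. Letting $\rho\,dr\to\delta_t$, we get $S'_t=S_t$.
For densities $\rho_1,\rho_2,\rho_3$ supported in $(t,b)$, $(a,t)$, $(t,t+\ell)$ respectively, put
\begin{gather*}
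v_1:=\int(h_{[t,r]}-t)\rho_1(r)\,dr,\qquad v_2:=\int(t-h_{[r,t]})\rho_2(r)\,dr,\\
v_3:=\int(h'_{[t,r]}-t)\rho_3(r)\,dr .
\end{gather*}
These functions are non-negative, and they vanish outside $\{h>t\}$, $\{h<t\}$, $\{h=t\}$ respectively.
By Lemma \ref{lem:currents},
\[
dd^cv_1=S_t-R_{\rho_1},\qquad dd^cv_2=S_t-R_{\rho_2},\qquad dd^cv_3=S_t-R'_{\rho_3}.
\]
Take Euclidean traces in a chart on which the trace $\sigma$ of $S_t$ is not zero.
For each $i$, prepare two choices of $\rho_i$ with disjoint supports.
The six resulting currents $R_{\rho_1},R_{\rho_2},R'_{\rho_3}$ are carried by pairwise disjoint Borel sets.
So, at $\sigma$-almost every point, at least five of their traces have derivative zero with respect to $\sigma$.
At such a point we can choose $\rho_1,\rho_2,\rho_3$ so that all three derivatives vanish.
This contradicts Lemma \ref{lem:triple}.
\end{proof}

\begin{proposition}\label{prop:c}
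There is a coordinate $h$ such that $g=\overline g(h)$ on $X$ for every $g\in\cD_b$.
With this $h$, the description in Case I\!I\!I of Theorem \ref{thm:main1} holds.
\end{proposition}

\begin{proof}
Take a non-constant $f\in\cA$ and $s<t$ such that $\{f<s\}$ and $\{f>t\}$ have positive measure.
Both sets contain $\cD$-connected sets, so a coordinate exists by Lemma \ref{lem:construct}.
Say that $h'$ extends $h$ if its range contains the range $[a,b]$ of $h$ and $h=h'_{[a,b]}$.
A chain for this order has a cofinal sequence.
The pointwise limit of that sequence is a coordinate, since (C1) and (C2) can be checked on compact subintervals of the open range.
By Zorn's lemma there is a maximal coordinate $h$.
If $g\neq\overline g(h)$ for some $g\in\cD_b$, then Lemmas \ref{lem:branch} and \ref{lem:nobranch} give a proper extension $h+v$ or $h-v$.
This proves the first assertion.

In view of Lemma \ref{lem:currents}, it remains to show that the continuous map $\mu\mapsto\int S_t\,d\mu$ is bijective.
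It is injective because $dd^cG_\mu(h)$ determines $G'_\mu$.
For surjectivity, let $T=R_{\rho_0}+dd^cu\in\cP(\alpha)$.

We first show that $u$ is bounded above. For $f_k:=u_{[k,k+1]}-k\in\cA$, Lemma \ref{lem:energy} gives
\[
\int(\overline{f_k}\,')^2\,dt\leq\|df_k\|^2\leq\int_Xf_k\tr R_{\rho_0}=\int\overline{f_k}\,\rho_0\,dt .
\]
The right side tends to zero as $k\to\infty$, so $\overline{f_k}\to0$ uniformly on the support of $\rho_0$.
For large $k$ we thus have $f_k<1$, and hence $f_{k+1}=0$, almost everywhere for $\tr R_{\rho_0}$.
The same inequality then gives $df_{k+1}=0$. So $f_{k+1}=0$ and $u\leq k+1$.

The currents $R_{\rho_0}+dd^c\max\{u,-k\}$ lie in $\cP(\alpha)$ and converge to $T$, and the image of $\Prob([a,b])$ is compact.
We may therefore assume that $u$ is bounded, so that $u=\overline u(h)$.
For a smooth function $\psi$ on $(a,b)$ such that $\psi'$ has compact support, put
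\[
\mu(\psi):=\int\psi\rho_0\,dt-\int\psi'\,\overline u'\,dt=\int_X\psi(h)\tr R_{\rho_0}-\langle d\psi(h),du\rangle .
\]
If $\psi(h)$ is replaced on the right by a smooth function $\phi$, the result is $\int_X\phi\tr T$.
Smoothing $\psi(h)$ by the heat semigroup, we see that $\mu(\psi)\geq0$ when $\psi\geq0$.
Also $\mu(1)=1$, and the functions $\psi$ are dense in $C^0([a,b])$.
So $\mu\in\Prob([a,b])$.
Its definition says that $\overline u'=G'_\mu$, and hence $T=\int S_t\,d\mu(t)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:6}

\begin{proof}[Proof of Theorem \ref{thm:main1} and Corollary \ref{cor:irr}]
Combine Theorem \ref{thm:sec3} with Propositions \ref{prop:a}, \ref{prop:b} and \ref{prop:c}.
The three cases exclude one another, because $B$ is homeomorphic to the set of extreme points of $\cP(\alpha)$.
The corollary follows since the ray of $\alpha$ is rational in Case I, and $b_1(X)>0$ in Case I\!I.
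\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The implications $(iv)\Rightarrow(i)$ and $(ii)\Rightarrow(iii)$ are clear.

Assume $(i)$. Take $\theta\in\SP(\alpha)$ and $T=\theta+dd^cu\in\cP(\alpha)$ with $T\neq\theta$.
If $u$ were constant on the open set $O:=\{\theta\neq0\}$, then $T\geq\theta$ on $X$, and equality of the masses would give $T=\theta$.
So some truncation of $u$ is non-constant on $O$.
Adding a constant, we get $f\in\cA$ with $f\geq1$ which is non-constant on $O$.
By Lemma \ref{lem:approx} $(ii)$ and $\alpha^2=0$, we have $df\wedge d^cf\wedge\theta=0$.
By (\ref{eq:pointwise}), $d(f\theta)=df\wedge\theta=0$, and so $f\theta\in\cC$ by Lemma \ref{lem:hodge}.
This current is not proportional to $\theta$. Its coefficients are bounded, so its potentials are continuous. This proves $(ii)$.

In Cases I and I\!I, smooth measures $\mu$ give smooth forms, so $(iv)$ holds.
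Consider Case I\!I\!I. If an interval $J$ as in the statement exists, then $R_\rho$ is smooth for every smooth density $\rho$ supported in $J$, and $(iv)$ holds.
It remains to construct $J$ from $(iii)$.

Let $u\in\cA$ be continuous and non-constant. By Proposition \ref{prop:c}, $u=\overline u(h)$.
As $\overline u$ is continuous and non-constant, there are $a<s<t<b$ such that $\overline u$ maps $J:=(s,t)$ onto the open interval $I$ with endpoints $\overline u(s)\neq\overline u(t)$.
Up to a null set, $E:=h^{-1}(J)$ lies in the open set $u^{-1}(I)$.
For $\psi\in C_c^\infty(I)$ we have
\[
1_E\,\psi(u)=\psi(\overline u(h_{[s,t]}))\in W^{1,2}(X).
\]
So $1_E\in W^{1,2}_{\rm loc}(u^{-1}(I))$, and this function is locally constant there.
Thus $E$ agrees, up to a null set, with a union $W$ of components of $u^{-1}(I)$.

The currents $R_\rho$ with $\rho$ supported outside $[s,t]$ vanish on $W$, and hence so do their limits $S_s$ and $S_t$.
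Therefore $dd^ch=S_s-S_t=0$ on $W$, and we may take $h$ pluriharmonic on $W$.
By continuity $u=\overline u(h)$ everywhere on $W$, so $h(W)\subset J$.
After a further change on a null set, $W=h^{-1}(J)$.
For a compact set $L\subset J$, the set $h^{-1}(L)$ is closed in $W\cap u^{-1}(\overline u(L))$, which is compact because $W$ is closed in $u^{-1}(I)$.
Hence $h\colon W\to J$ is proper.
\end{proof}

\section{Singular metrics on the line bundle of an effective divisor}\label{sec:7}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Put $\alpha:=c_1([D])$. The implications $(i)\Rightarrow(ii)\Rightarrow(iii)$ are clear.

Assume $(iii)$, and put $u:=-\log|s_D|_g$.
By the Poincar\'e--Lelong formula, $dd^cu\in\cC-\cC$, and $u$ is plurisubharmonic on $X\setminus|D|$.
By assumption there are $t\in\R$ and a neighborhood $V$ of $|D|$ such that $u>t$ on $V\setminus|D|$ and the open set $\{u<t\}$ is not empty.
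So $f:=u_{[t-1,t]}\in\cA$ is non-constant, and it is constant on $V$.
By Proposition \ref{prop:key}, $\|df\|^{-2}\,df\wedge d^cf$ is an element of $\cP(\alpha)$ which vanishes on $V$.
By the $\del\delbar$-lemma, it is the curvature current of a singular metric on $[D]$.
The weights of this metric are pluriharmonic on $V$.
Hence $[D]|_V$ has local holomorphic frames of norm one, which is $(iv)$.

The implication $(iv)\Rightarrow(i)$ is the usual gluing argument \cite{B}, \cite{K2}.
For a flat metric near $|D|$, the function $u=-\log|s_D|$ is pluriharmonic off $|D|$.
Take a smooth convex function $\chi$ which is constant on $(-\infty,M]$ for a large $M$ and satisfies $\chi(x)=x$ for $x\gg M$.
Then $\chi(u)$, extended by a constant, defines a smooth semi-positive metric on $[D]$.
\end{proof}

\section{Examples}\label{sec:8}

\begin{example}
Let $X$ be a two-dimensional complex torus, and let $\alpha$ be the class of $\sqrt{-1}\,dw\wedge d\overline w$ for a linear form $w\neq0$; compare \cite[\S7]{K1} and \cite[\S3]{FO}.
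Let $H$ be the closure in $X$ of the image of $\ker w$.
Potentials are subharmonic and bounded above along the translates of $\ker w$, so they are $H$-invariant.
According as $X/H$ has real dimension $0$, $1$ or $2$, the class is rigid, in Case I\!I, or in Case I.
\end{example}

\begin{example}
Let $X$ be the blow-up of $\mathbb P^2$ at nine points of a smooth cubic, and assume that the strict transform $Y$ has non-torsion normal bundle.
By \cite{CFSTZ}, the class $\alpha=c_1([Y])=c_1(X)$ is semi-positive, and so it is not rigid.
As $b_1(X)=0$ and $Y$ is not the support of a fiber of a fibration, we are in Case I\!I\!I.
Thus the metrics on $K_X^{-1}$ with plurisubharmonic weights are parametrized, up to constant factors, by the probability measures on an interval.
The irrational non-rigid class on a Kummer surface in \cite{FO} is also in Case I\!I\!I, by Corollary \ref{cor:irr}.
\end{example}

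We end with the problem left open by Theorem \ref{thm:main2}.

\begin{question}\label{q}
Is every non-rigid nef class of numerical dimension one semi-positive?
Equivalently, in Case I\!I\!I, is $h_{[s,t]}$ continuous for some $a<s<t<b$?
\end{question}

\end{document}
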